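\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\swapnumbers
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[satz]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\title{Boundedness and finite-time blow-up in a chemotaxis model with singular sensitivity, signal absorption and logistic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
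In bounded smooth domains $\Om\subset\R^n$, the Neumann problem for
\begin{align*}
 u_t&=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big)+\kappa u-\mu u^2,\\
 v_t&=\Delta v-uv
\end{align*}
is known to have global generalized solutions for all $\chi,\mu>0$. We show that it has bounded classical solutions whenever $\mu\ge Kn\chi\log(e+\chi)$, with an absolute constant $K$. Such a result cannot hold for all parameters: in every domain, some smooth solutions blow up in finite time if $n\ge6$ and $\mu$ is small, or if $n$ and $\chi\sqrt n/(1+\mu)$ are large.
\end{abstract}

\section{Introduction}

If a chemotaxis system is known to be globally solvable only in some weak sense, then either the available estimates are insufficient or classical solutions really cease to exist. For the consumption model
\[
 u_t=\Delta u-\na\cdot(u\na v),\qquad v_t=\Delta v-uv,
\]
the first explanation has turned out to be correct. After the construction of weak solutions in all dimensions \cite{LW}, Shi, Wang and Yang have recently obtained global classical ones \cite{SWY}.

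Less is known for the system
\begin{equation}\label{general}
 u_t=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big)+f(u),\qquad v_t=\Delta v-uv,
\end{equation}
which originates in the description of travelling bands of bacteria by Keller and Segel \cite{KS}, and in which depletion of the signal strengthens the taxis. For $f\equiv0$ and large data, there are generalized solutions in planar domains \cite{Win16} and renormalized ones in radial settings \cite{Win18}. For $f(u)=\kappa u-\mu u^\sigma$ with $\sigma>1+\frac n2$, solutions are classical \cite{ZZ}.

In the logistic case $\sigma=2$, E.~Lankeit and J.~Lankeit \cite{LL1} proved global classical solvability for $n\ge2$ if
\begin{equation}\label{old}
 \chi<\sqrt{2/n}\qquad\text{and}\qquad\mu>\tfrac{n-2}n,
\end{equation}
and boundedness for $n=1$. Planar domains with arbitrary $\chi$ and large $\mu$ are treated in \cite{Wang}. For general $n$, $\chi$ and $\mu$, the main theorem of \cite{LL2} provides global generalized solutions, and Fuest \cite{Fu2} extended it to all superlinear degradation terms. Neither result decides whether solutions blow up.

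Self-similar singular solutions of source-free relatives of \eqref{general} in the whole space have been studied, see \cite{RZ} and the account in \cite{Jin}. The higher-dimensional backward solutions with diffusion described in \cite{Jin} have infinite mass and blow up everywhere. Blow-up in spite of quadratic degradation is known for parabolic--elliptic models with signal \emph{production} \cite{Fu1,LWZ}. We know of no blow-up result for the Neumann problem associated with \eqref{general}. This leaves the question:

\textit{Can the generalized solutions of \cite{LL2} be replaced by classical ones for arbitrary $\chi$, and is this possible for every $\mu>0$?}

Throughout, $\Om\subset\R^n$ is a bounded smooth domain, $\chi>0$, $\mu>0$, $\kappa\ge0$, and
\begin{equation}\label{init}
 0\le u_0\in C^0(\Ombar),\qquad v_0\in W^{1,\infty}(\Om),\quad v_0>0\text{ in }\Ombar.
\end{equation}
We consider
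\begin{equation}\label{sys}
 \begin{array}{ll}
 u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big)+\kappa u-\mu u^2&\text{in }\Om\times(0,\infty),\\[2pt]
 v_t=\Delta v-uv&\text{in }\Om\times(0,\infty),\\[2pt]
 \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Om\times(0,\infty),\\[2pt]
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Om.
 \end{array}
\end{equation}
After some preliminaries (Section \ref{sec:prelim}), the estimates of Section \ref{sec:apriori} answer the first half of the question affirmatively.

\begin{satz}\label{thm:global}
There is an absolute constant $K_1$ such that, if $n\ge1$ and
\[
 \mu\ge K_1\,n\,\chi\log(e+\chi),
\]
then for all data as in \eqref{init}, problem \eqref{sys} has a unique global classical solution. Moreover, $u$ is bounded in $\Om\times(0,\infty)$, and $\na v/v$ is bounded in $\Om\times(1,\infty)$.
\end{satz}

The answer to the second half is negative. We construct a self-similar solution in Section \ref{sec:profile} and transfer it to $\Om$ in Section \ref{sec:blowup}.

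\begin{satz}\label{thm:blowup}
There are an absolute constant $K_2$ and numbers $\mu_0(n,\chi)>0$ with the following property. Assume that one of these conditions holds:
\begin{itemize}
\item[(i)] $\mu\le\mu_0(n,\chi)$, and either $n\ge6$, or $n=5$ and $\chi<\frac87$;
\item[(ii)] $n\ge K_2$ and $\chi\sqrt n\ge K_2(1+\mu)$.
\end{itemize}
Then there are $\alpha,\gamma>0$ and a positive bounded function $\mathcal U$ on $[0,\infty)$ such that for every $x_0\in\Om$ and every sufficiently small $T>0$ one can find smooth data as in \eqref{init} whose classical solution blows up at time $T$. More precisely, with some $C>0$,
\[
 \Big|(T-t)\,u(x,t)-\mathcal U\Big(\frac{|x-x_0|}{\sqrt{T-t}}\Big)\Big|\le C(T-t)^\gamma
 \qquad\text{and}\qquad
 \frac1C\le\frac{v(x_0,t)}{(T-t)^\alpha}\le C
\]
for all $x\in\Om$ and $t\in[0,T)$.
\end{satz}

By \cite[Theorem 2.5]{LL2}, the solutions in Theorem \ref{thm:global} are generalized solutions, while for the data in Theorem \ref{thm:blowup} no global generalized solution has classical regularity. By (ii), \emph{every} pair $(\chi,\mu)$ admits blow-up in sufficiently high dimensions. Taking $\mu=1$ in (ii) also shows that, for large $n$, the bound on $\chi$ in \eqref{old} is optimal up to an absolute factor. Finally, if $n\ge K_2$ and $\chi\sqrt n\ge2K_2$, the supremum $\mu_c$ of all $\mu$ admitting blow-up satisfies
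\[
 \frac{\chi\sqrt n}{2K_2}\le\mu_c\le K_1\,n\,\chi\log(e+\chi).
\]
We do not close this gap, and Theorem \ref{thm:global} does not contain all of the range \eqref{old}. The case of small $\mu$ remains open for $n\in\{3,4\}$, and for $n=5$ with $\chi\ge\frac87$.

Theorem \ref{thm:global} rests on a one-sided bound for second differences of $-\log v$, in the spirit of semiconcavity estimates for Hamilton--Jacobi equations \cite{CS}. The singularity in Theorem \ref{thm:blowup} can be pictured as a spherical band of bacteria collapsing onto a pocket of signal. This picture was suggested by converging shocks \cite{Gu} and implosions \cite{MRRS} in gas dynamics. The profile is obtained by a shooting argument of Wa\.zewski type. Its localization follows the established pattern of removing finitely many unstable modes \cite{CRS,CZ} and gluing an inner to an outer problem \cite{DPW}.

\section{Preliminaries}\label{sec:prelim}

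We start from the local theory in \cite[Theorem 2.2 and Lemma 5.2]{LL1}.

\begin{lemma}\label{lm:local}
For data as in \eqref{init}, problem \eqref{sys} has a unique maximal classical solution with $u\ge0$, $v>0$ and $v\in L^\infty_{\rm loc}([0,\Tmax);W^{1,q}(\Om))$ for $q>n$. If $u$ is bounded in $\Om\times(0,\Tmax)$, then $\Tmax=\infty$.
\end{lemma}

With $w:=-\log v$, the equations become
\begin{equation}\label{sysw}
 u_t=\Delta u+\chi\na\cdot(u\na w)+\kappa u-\mu u^2,\qquad w_t=\Delta w-|\na w|^2+u.
\end{equation}
For $0<t\le1$, the Neumann heat semigroup satisfies
\begin{equation}\label{semigroup}
 \|\na e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty,\qquad
 \|e^{t\Delta}\na\cdot g\|_\infty\le Ct^{-1/2}\|g\|_\infty,
\end{equation}
by \cite[Lemma 1.3 (ii)]{Win10} and duality. Its kernel obeys two-sided Gaussian bounds (see \cite{CK}), and in particular
\begin{equation}\label{gauss}
 C^{-1}e^{-C/t}\le G^\Om_t(x,y)\le Ct^{-n/2}.
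\end{equation}
We write $G_t$ for the heat kernel of $\R^n$ and put $\ell(d):=\log(e+1/d)$. The function $\ell$ is decreasing, and $d\mapsto d\,\ell(d)$ is increasing.

\section{A priori estimates}\label{sec:apriori}

After a shift of time by less than $1$, we may assume that $u,w\in C^{2,1}(\Ombar\times[0,\Tmax))$. Let $t_0:=\frac12\min\{1,\Tmax\}$ and $t_1\in[t_0,\Tmax)$. In this section, $C$ and $M_0$ may depend on $\Om$, the parameters and the solution, but not on $t_1$, $x_0$, $M$ or $A$.

We first remove the boundary, at the price of an error that is small near a prescribed point.

\begin{lemma}\label{lm:flat}
Suppose that $u\le M$ and $|\na w|\le A$ in $\Om\times[0,t_1]$, where $A^2\ge M\ge M_0$. For each $x_0\in\Ombar$ there is $\Phi\colon\R^n\to\Ombar$ with $\Phi(0)=x_0$ such that $\hat u:=u(\Phi(\cdot),\cdot)$ and $\hat w:=w(\Phi(\cdot),\cdot)$ belong to $C^{2,1}(\R^n\times[\frac{t_0}2,t_1])$, have bounded derivatives, and satisfy
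\begin{gather*}
 |\na\hat w(0,t)|=|\na w(x_0,t)|,\qquad|\na\hat w|\le CA,\qquad|D^2\hat w|+|\hat w_t|\le CA^2,\\
 \hat w_t=\Delta\hat w-|\na\hat w|^2+f,\qquad
 \hat u_t=\Delta\hat u+\chi\na\cdot(\hat u\na\hat w)-\mu\hat u^2+g,
\end{gather*}
where
\begin{equation}\label{errors}
 |f-\hat u|+|g|/M\le C\big(A+A^2\min\{|x|,1\}\big).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(Ax,A^2t)$, both $u/M$ and $\na w$ are bounded by $1$. Since $M\le A^2$, the equations for $u/M$ and $w$ have bounded coefficients, and the dilated domains are uniformly smooth. We apply the local parabolic estimates of \cite{LSU}: H\"older estimates to the first equation, $L^p$ and Schauder estimates to the second, and then Schauder estimates to the first. For $t\in[\frac{t_0}2,t_1]$ this gives
\begin{equation}\label{schauder}
 |D^2w|+|w_t|\le CA^2,\qquad|\na u|\le CMA,\qquad|D^2u|+|u_t|\le CMA^2.
\end{equation}
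With some $r_0>0$ depending only on $\Om$, we define $\Phi_0\colon B_{2r_0}\to\Ombar$ as follows. If $x_0$ is far from $\partial\Om$, then $\Phi_0$ is a translation. Otherwise we use boundary normal coordinates $(x',x_n)$, composed with the folding $x_n\mapsto|x_n|$ and with an affine map that places $x_0$ at the origin and makes the metric Euclidean there.

Because of the Neumann conditions, the reflected functions are of class $C^{2,1}$. They solve \eqref{sysw} with respect to a Lipschitz metric that differs from the Euclidean one by $O(|x|)$, and the first-order coefficients of the corresponding Laplacian are bounded. Now let $\Phi:=\Phi_0\circ\Psi$, where $\Psi\colon\R^n\to B_{2r_0}$ is smooth, has bounded derivatives and is the identity on $B_{r_0}$. All claims follow from \eqref{schauder}.
\end{proof}

The error in \eqref{errors} will be negligible because $|\na w|$ cannot be much larger than $\sqrt M$.

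\begin{lemma}\label{lm:grad}
If $M\ge M_0$ and $u\le M$ in $\Om\times[0,t_1]$, then $|\na w|\le C\sqrt M\log M$ in $\Om\times[0,t_1]$.
\end{lemma}

\begin{proof}
By comparison, $e^{-M\tau}e^{\tau\Delta}v(\cdot,t-\tau)\le v(\cdot,t)\le e^{\tau\Delta}v(\cdot,t-\tau)$. Taking $\tau=M^{-1/2}$ and using \eqref{gauss}, we get
\begin{equation}\label{osc}
 \operatorname{osc}_\Om w(\cdot,t)\le C\sqrt M\qquad\text{for }t\in[t_0,t_1].
\end{equation}
Let $A:=\max_{\Ombar\times[0,t_1]}|\na w|$ be attained at $(x_0,t^*)$. A small $\eta\in(0,1)$ will be fixed below, and $M_0$ is chosen afterwards. We may assume $A\ge2\sqrt M/\eta$, and then $t^*\ge t_0$. Let $\hat w$ be as in Lemma \ref{lm:flat}, and put
\[
 \omega:=-\na\hat w(0,t^*)/A,\qquad D(h):=\frac{\hat w(h\omega,t^*)-\hat w(0,t^*)}h .
\]
For $h\in[\eta/A,\eta^3/8]$ let $B:=\sqrt M+Ah^{1/3}$ and $\tau:=h/B$. Then $B\le\eta A$, $A^{-2}\le\tau\le M^{-1/2}$ and $h\le A\tau$. Measuring time from $t^*-\tau$, we set
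\[
 w_\pm(x,t):=\hat w\big(x\pm\tfrac t\tau h\omega,t\big),\qquad z:=\tfrac12(w_++w_-)-\hat w,\qquad p_\pm:=\tfrac12(\na w_+\pm\na w_-).
\]
Since $\frac12(|\na w_+|^2+|\na w_-|^2)=|p_+|^2+|p_-|^2$ and $\frac h\tau\omega\cdot p_--|p_-|^2\le\frac{h^2}{4\tau^2}$, we have $z(\cdot,0)=0$ and
\[
 z_t-\Delta z+(p_++\na\hat w)\cdot\na z\le\frac{h^2}{4\tau^2}+M+CA+CA^2(|x|+h).
\]
The drift is bounded by $CA$. Hence, for large $C'$,
\[
 t\Big[\frac{h^2}{4\tau^2}+M+CA+CA^2\big(h+\sqrt{|x|^2+A^{-2}}\big)+C'A^3t\Big]
\]
is a supersolution, and we obtain
\[
 D(2h)-D(h)=\frac{z(h\omega,\tau)}h\le\frac B4+\frac MB+\frac{CA^3h}{B^2}\le C\big(\sqrt M+Ah^{1/3}\big).
\]
The bound on $D^2\hat w$ gives $D(\eta/A)\le-A+C\eta A$. We sum over $h=2^j\eta/A$ until we reach some $h_1\in[\eta^3/16,\eta^3/8]$. With \eqref{osc}, this yields
\[
 -C\eta^{-3}\sqrt M\le D(h_1)\le-A+C\eta A+C\sqrt M\log A,
\]
where $C$ does not depend on $\eta$. For small $\eta$ it follows that $A\le C\sqrt M\log A$, which implies the claim.
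\end{proof}

The drift $-\chi\na w$ compresses the population only through the positive part of $D^2w$. The next lemma bounds this part in a weak sense, independently of the initial datum and of the dimension.

\begin{lemma}\label{lm:kernel}
Let $f\in C^0(\R^n\times[0,1])$ satisfy $|f|\le2$, and let $\Gamma(x,t;y,\sigma)$ be the fundamental solution of $\partial_t-\Delta+f$. With an absolute constant $C_*$,
\begin{equation}\label{kernelbound}
 \Gamma+|\na_x\Gamma|\le C_*\Big(1+\frac{|x-y|}{t-\sigma}\Big)G_{t-\sigma}(x-y).
\end{equation}
Moreover, for every bounded continuous $V_0>0$, the function $W:=-\log\int\Gamma(\cdot,1;y,0)V_0(y)\dd y$ satisfies
\begin{equation}\label{onesided}
 (\na W(x)-\na W(x'))\cdot(x-x')\le C_*d^2\ell(d),\qquad d:=|x-x'|.
\end{equation}
\end{lemma}

\begin{proof}
In this proof all constants are absolute. Let $\tau:=t-\sigma$ and $k(x,t):=\Gamma(x,t;y,\sigma)/G_\tau(x-y)$. By comparison, $e^{-2}\le k\le e^2$. Dividing Duhamel's formula by $G_\tau(x-y)$ gives
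\[
 k(x,t)=1-\tau\int_0^1\!\!\int_{\R^n}G_{\tau\lambda(1-\lambda)}\big(z-\lambda x-(1-\lambda)y\big)\,(fk)(z,\sigma+\lambda\tau)\dd z\dd\lambda .
\]
First and second directional derivatives of $G_r$ have $L^1$ norms at most $r^{-1/2}$ and $2/r$, respectively. Hence $|\na k|\le C$, which proves \eqref{kernelbound}. For $\tau=1$ we also find
\[
 |\na k(x,1)-\na k(x',1)|\le C\int_0^1\min\Big\{\frac1{\sqrt{1-\lambda}},\frac d{1-\lambda}\Big\}\dd\lambda\le Cd\,\ell(d).
\]
Thus $\psi_y:=-\log\Gamma(\cdot,1;y,0)$ satisfies $|\na\psi_y(x)-\na\psi_y(x')|\le Cd\,\ell(d)$ for every $y$. Let $\pi$ be the probability measure proportional to $e^{-\psi_y(x)}V_0(y)\dd y$. Then $\na W(x)=\int\na\psi_y(x)\dd\pi$, and by Jensen's inequality
\[
 W(x')-W(x)\le\int\big(\psi_y(x')-\psi_y(x)\big)\dd\pi\le\na W(x)\cdot(x'-x)+Cd^2\ell(d).
\]
Interchanging $x$ and $x'$ and adding the two inequalities proves \eqref{onesided}.
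\end{proof}

We can now follow a Gaussian average of $u$ backwards along the drift.

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Lemmata \ref{lm:local} and \ref{lm:grad}, it suffices to show that $u$ is bounded. Otherwise there is a sequence of points $(x_0,t_1)$ along which $M:=u(x_0,t_1)=\max_{\Ombar\times[0,t_1]}u\to\infty$. The symbol $o(1)$ refers to this sequence.

We apply Lemma \ref{lm:flat} with $A=C\sqrt M\log M$, pass to the variables $(\sqrt Mx,M(t-t_1))$, divide $\hat u$ by $M$ and keep the notation. Let $s_0:=3/\mu$, $R:=M^{1/4}$ and $\Lambda:=C\log M$ with large $C$. For $t\in[-s_0-1,0]$, we then have $0\le\hat u\le1=\hat u(0,0)$ and
\[
 |\na\hat w|\le\Lambda,\qquad|\hat w_t|+|f|\le\Lambda^2,\qquad|f-\hat u|+|g|\le\Lambda^2M^{-1/2}(1+|x|).
\]
In particular, $f$ agrees on $B_{2R}$ with its truncation $f_1$ to $[-2,2]$. Let $\Gamma$ belong to $f_1$ and put $\hat v:=e^{-\hat w}$. For $t\in[-s_0,0]$,
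\[
 \hat v(x,t)=\int\Gamma(x,t;y,t-1)\hat v(y,t-1)\dd y-E(x,t),\qquad
 E:=\int_{t-1}^t\int_{|y|\ge2R}\Gamma\,(f-f_1)\,\hat v\dd y\dd\sigma .
\]
Here $\hat v(y,\sigma)\le\hat v(x,t)e^{\Lambda|x-y|+\Lambda^2}$, so \eqref{kernelbound} gives $|E|+|\na E|\le e^{-R}\hat v$ in $B_R$ for large $M$. Therefore \eqref{onesided} yields
\begin{equation}\label{onesided2}
 (\na\hat w(y,t)-\na\hat w(x,t))\cdot(y-x)\le C_*d^2\ell(d)+o(1)\,d\qquad\text{for }x,y\in B_R,\ d=|x-y|.
\end{equation}
Let $X$ solve $X'=-\chi\na\hat w(X,t)$ with $X(0)=0$, so that $|X|\le\chi\Lambda s_0\le R/2$. With $s:=-t$, put
\[
 I(t):=\int G_s(y)\,\hat u(X(t)+y,t)\dd y .
\]
Then $0\le I\le1$ and $I(0)=1$. The equation for $\hat u$ and an integration by parts show that
\[
 I'=\chi\int\hat u(X+y)\big(\na\hat w(X+y)-\na\hat w(X)\big)\cdot\frac y{2s}\,G_s(y)\dd y+\int(g-\mu\hat u^2)(X+y)\,G_s(y)\dd y .
\]
The region $|y|>R/2$ contributes $o(1)$ to the first integral. Elsewhere we use \eqref{onesided2}, together with $|y|^2\ell(|y|)\le(|y|^2+ns)\,\ell(\sqrt{ns})$ and $\int|y|^2G_s=2ns$. Applying Jensen's inequality to the last term, we arrive at
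\[
 I'\le\tfrac32C_*\chi n\,\ell(\sqrt{ns})-\mu I^2+o(1)(1+s^{-1/2}).
\]
Since $\ell(\sqrt{ns})\le\ell(\sqrt{ns_0})+\frac12\log(s_0/s)$,
\[
 \tfrac32C_*\chi n\int_0^{s_0}\ell(\sqrt{ns})\dd s\le7C_*\frac{n\chi}\mu\log\big(e+\sqrt{\mu/n}\big).
\]
The right-hand side decreases in $\mu$. At $\mu=K_1n\chi\log(e+\chi)$ it is at most $7C_*(1+\log(2\sqrt{K_1}))/K_1$, and we choose $K_1$ so that this is at most $\frac14$. For large $M$ we obtain
\[
 1-I(t)\le\tfrac12-\mu\int_t^0I^2\qquad\text{for }t\in[-s_0,0].
\]
Hence $I\ge\frac12$, and then $0\le1-I(-s_0)\le\frac12-\frac34$, a contradiction.
\end{proof}

\section{Construction of a self-similar solution}\label{sec:profile}

From now on, $n\ge5$, $\beta:=1/\chi$ and $m:=\mu/\chi$. With $s:=-t>0$ and $\xi:=|x|^2/(2s)$, the functions
\begin{equation}\label{ansatz}
 \bar u=\frac\beta s\,U(\xi),\qquad\bar w=-\beta a\log s+\beta\int_0^\xi Q
\end{equation}
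solve \eqref{sysw} with $\kappa=0$ in $\R^n\times(-\infty,0)$ if, with a dot denoting $\frac{\mathrm d}{\mathrm d\xi}$,
\begin{equation}\label{ode}
 \begin{aligned}
 \dot U&=(\tfrac12-Q)U-N,\\
 2\xi\dot N&=(\tfrac{n-2}2-mU)U-nN,\\
 2\xi\dot Q&=(\xi-n)Q+2\beta\xi Q^2+a-U.
 \end{aligned}
\end{equation}
Our goal is the following theorem, which is proved at the end of the section.

\begin{satz}\label{thm:profile}
Under the assumptions of Theorem \ref{thm:blowup}, for some $a>0$ system \eqref{ode} has a smooth solution on $[0,\infty)$ with $U>0$ and $U+|Q|\le C/(1+\xi)$.
\end{satz}

\subsection{The shooting problem}

We shoot in $a$ and $\delta:=U(0)$, always within the range
\begin{equation}\label{range}
 0\le\delta\le a,\qquad0<a\le\min\{1,\chi/8\},\qquad ma\le1.
\end{equation}
To include $\delta=0$, we write $(U,N)=\delta(U_1,N_1)$ with $U_1(0)=1$. Multiplying the last two equations by $\xi^{n/2-1}$ and integrating turns \eqref{ode} into a Volterra system. It has a unique smooth local solution, which depends continuously on $(a,\delta,m)$, also at $a=0$ and at $m=0$. This solution satisfies $nN_1(0)=\frac{n-2}2-m\delta>0$ and $nQ(0)=a-\delta$.

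As long as $U_1>0$, the quantity $\rho:=\frac12-N_1/U_1$ satisfies
\begin{equation}\label{rho}
 \dot U_1=(\rho-Q)U_1,\qquad2\xi\dot\rho=1+mU-n\rho+\xi(1-2\rho)(\rho-Q),\qquad\rho(0)=\frac{1+m\delta}n.
\end{equation}

\begin{definition}
A solution on $[0,\xi_1]$, where $\xi_1>0$, is called \emph{admissible} if $U_1>0$, $N_1>0$ and $Q<\frac12$ on $[0,\xi_1)$. It is called a \emph{candidate} of length $\xi_1$ if, in addition, $Q(\xi_1)=0$.
\end{definition}

For $m>0$, the second equation and $N\ge0$ give $\int_0^\xi\sigma^{n/2-1}U(mU-\frac{n-2}2)\dd\sigma\le0$. Hence admissible solutions satisfy
\begin{equation}\label{L2}
 \int_0^\xi\sigma^{n/2-1}U^2\dd\sigma\le C(n,m)\,\xi^{n/2}.
\end{equation}
The admissible region is chosen so that no solution can touch its boundary without leaving it.

\begin{lemma}\label{lm:exit}
Let $m>0$ and $L>0$. Admissible solutions are bounded on bounded intervals, uniformly in $(a,\delta)$. The largest $\xi_*\le L$ such that the solution is admissible on $[0,\xi_*]$ depends continuously on $(a,\delta)$. The functions $U_1$ and $N_1$ have no common zero, and
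\begin{equation}\label{endpoint}
 N_1(\xi_*)=0\quad\text{implies}\quad mU(\xi_*)\ge\tfrac{n-2}2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L2} and the third equation, $Q$ is bounded from below on bounded intervals. This bounds $U_1$ and then $N_1$. These two functions solve a homogeneous linear system, so they have no common zero, and \eqref{endpoint} follows from $\dot N_1(\xi_*)\le0$.

For the continuity it suffices to show that one of the inequalities $U_1\ge0$, $N_1\ge0$, $Q\le\frac12$ fails immediately after $\xi_*$ if $\xi_*<L$. There are three cases.

If $U_1(\xi_*)=0$, then $\dot U_1=-N_1<0$ there.

If $Q(\xi_*)=\frac12$ and $\dot Q(\xi_*)=0$, then $2\xi\ddot Q=\frac12+\frac\beta2+N>0$ at $\xi_*$. This is incompatible with $Q<\frac12$ to the left of $\xi_*$, so $\dot Q(\xi_*)>0$.

If $N_1(\xi_*)=\dot N_1(\xi_*)=0$ and $Q(\xi_*)<\frac12$, then $2\xi\ddot N_1=-mUU_1(\frac12-Q)<0$ at $\xi_*$. This is incompatible with $N_1>0$ to the left of $\xi_*$, so $\dot N_1(\xi_*)<0$.
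\end{proof}

Next we collect information on the sign of $Q$.

\begin{lemma}\label{lm:sign}
Consider an admissible solution on $[0,\xi_1]$.
\begin{itemize}
\item[(a)] If $\delta=0$, then $Q>0$. In this case $Q$ cannot remain bounded on $[0,\infty)$.
\item[(b)] If $Q\le0$, $U\ge a$ and $\rho>0$ at some $\xi'<\xi_1$, then $Q<0$ on $(\xi',\xi_1]$. If $\delta=a$, this applies with $\xi'=0$.
\item[(c)] Every candidate satisfies $Q\ge-2a/(\xi-n)$, and hence $\dot U_1\le U_1$, for $n+2\sqrt n\le\xi\le\xi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
 \tfrac{\mathrm d}{\mathrm d\xi}(\xi^{n/2}Q)=(\tfrac12+\beta Q)\,\xi^{n/2}Q+\tfrac12\xi^{n/2-1}(a-U).
\]
For $\delta=0$ this gives $Q>0$ and $2\xi\dot Q\ge(\xi-n)Q$, which proves (a).

In (b), the same identity keeps $Q$ negative as long as $U>a$. By \eqref{rho}, $U$ increases strictly as long as $Q\le0<\rho$, and $\dot\rho>0$ wherever $Q\le0=\rho$. Hence all three inequalities persist.

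For (c), note that $8\beta a\le1$ and $(\xi-n)^2>\xi$ in the given range. On the increasing curve $Q=-2a/(\xi-n)$ we therefore have $2\xi\dot Q\le-a+8\beta a^2\xi/(\xi-n)^2<0$. A solution below this curve can never return to $Q=0$.
\end{proof}

For small $a$, the solution stays close to the trivial one on a long interval and then grows exponentially.

\begin{lemma}\label{lm:front}
Let $q\in(0,\frac12)$, $\eta:=\frac14-\frac q2$, $\xi_0\ge n/\eta^2$ and $m_0>0$. If $a$ is sufficiently small, then for all $m\in[0,m_0]$ and $\delta\in[0,a]$ the solution satisfies $U_1>0$, $N_1>0$, $|Q|<q$ and $U\le1$ on $[0,\xi_0]$. Moreover, $\dot U_1\ge\eta U_1$ on every interval $[\xi_0,\xi']$ on which $Q\le q$.
\end{lemma}

\begin{proof}
For $a=\delta=0$ we have $Q\equiv0$ and $2\xi\ddot U_1+(n-\xi)\dot U_1=U_1$. Thus $U_1$ is increasing, and one integration gives $2\xi N_1=(n-2)(U_1-1)$. So $\theta:=N_1/U_1$ satisfies $0<\theta<\frac{n-2}{2\xi}$. Continuous dependence now gives the first claim, as well as $\theta(\xi_0)<\eta$.

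Wherever $\xi\ge\xi_0$, $\theta=\eta$ and $Q\le q$, \eqref{rho} gives $2\xi\dot\theta\le\frac{n-2}2-2\xi\eta^2<0$. Hence $\theta<\eta$ persists, and $\dot U_1/U_1=\frac12-\theta-Q\ge\eta$.
\end{proof}

Combined with the logistic term, this excludes one way of leaving the admissible region.

\begin{lemma}\label{lm:bounds}
Let $m>0$. There are $\xi_0$ and $C$, depending only on $n$, $\chi$ and $m$, such that every candidate satisfies
\begin{equation}\label{crude}
 U\le C\sqrt\xi\quad\text{and}\quad Q\le C/\sqrt\xi\qquad\text{for }\xi_0\le\xi\le\xi_1.
\end{equation}
If $a$ is sufficiently small, no candidate satisfies $U_1(\xi_1)=0$.
\end{lemma}

\begin{proof}
For $\xi\ge2n+1$, Lemma \ref{lm:sign} (c) gives $U\ge U(\xi)/e$ on $[\xi-1,\xi]$. So \eqref{L2} yields $U\le c\sqrt\xi$ with some $c>0$. On the decreasing curve $Q=3c/\sqrt\xi$ we then have $2\xi\dot Q\ge\frac12\xi Q-U>0$, so a solution above this curve cannot return to $Q=0$. This proves \eqref{crude}.

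Now enlarge $\xi_0$ so that $C/\sqrt{\xi_0}\le\frac14$ and Lemma \ref{lm:front} applies with $q=\frac14$. For small $a$, that lemma shows $U_1>0$ on all of $[0,\xi_1]$.
\end{proof}

It remains to exclude the opposite exit for some other value of $a$. We will verify the following property, and only here do the dimension and the size of $\mu$ matter.
\begin{equation}\label{H}\tag{H}
 \text{For some $a_1$ as in \eqref{range}, no candidate with $a=a_1$ satisfies $N_1(\xi_1)=0$.}
\end{equation}

\subsection{Weak damping}

\begin{lemma}\label{lm:smallmu}
Let $n\ge6$, or let $n=5$ and $\chi<\frac87$. Then \eqref{H} holds for all sufficiently small $m>0$.
\end{lemma}

\begin{proof}
Let $g(Q):=\frac12Q+\beta Q^2$ and $F(Q):=(\frac12-Q)g(Q)$. The concave quadratic $F'$ has exactly one zero $q_*$ in $(0,\frac12)$, and $F$ increases on $[0,q_*]$ and decreases on $[q_*,\frac12]$. Since
\[
 4(n+2)^2F'\big(\tfrac2{n+2}\big)=(n+2)(n-6)+8\beta(n-4),
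\]
our assumption says precisely that $q_*>\frac2{n+2}$. Equivalently, $\frac{n-2}2g(q_*)>(n+2)F(q_*)$. We can thus fix $h$ and $h'$ with
\begin{equation}\label{hh}
 0<h<h'<g(q_*)\qquad\text{and}\qquad\tfrac{n-2}2h>(n+2)F(q_*).
\end{equation}

\emph{Step 1: An autonomous system.} Let $k$ be a constant, and consider a bounded solution on $\R$ of
\begin{equation}\label{fast}
 \dot H=(\tfrac12-Q)H-k,\qquad\dot Q=g(Q)-H,\qquad\text{with }H\ge0,\ 0\le Q\le\tfrac12 .
\end{equation}
Its equilibria are given by $H=g(Q)$ and $k=F(Q)$. We claim:
\begin{itemize}
\item[($\alpha$)] $k\le F(q_*)$.
\item[($\beta$)] If $\dot H\le0$ somewhere, the solution is an equilibrium.
\item[($\gamma$)] If $Q(0)>q_*$, then $H>g(q_*)$ somewhere on $[0,\infty)$.
\end{itemize}
The pair $(X,Y):=(-\dot H,\dot Q)$ solves $\dot X=(\frac12-Q)X+HY$ and $\dot Y=X+g'(Q)Y$. All coefficients are nonnegative, and $g'\ge\frac12$. If $XY\ge0$ and $(X,Y)\ne0$ at some point, then $|Y|$ grows exponentially, which is impossible. Hence a nonconstant solution satisfies $\dot H\dot Q>0$ everywhere and connects two equilibria. This proves ($\alpha$).

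Between these equilibria, $F(Q)>k$. If $\dot Q$ were negative, we would have $H>g(Q)$ and so $\dot H\ge F(Q)-k>0$, a contradiction. This proves ($\beta$). Finally, if ($\gamma$) failed, then $\dot Q\ge g(Q)-g(q_*)$ would make $Q$ unbounded.

\emph{Step 2: The case $m=0$.} Call a solution of \eqref{ode} with $m=0$ \emph{persistent} if it is global and satisfies $U_1\ge0$, $N_1\ge0$, $Q\le\frac12$ and the bounds in Lemma \ref{lm:sign} (c). We show that no persistent solution exists for small $a$.

Suppose that there are persistent solutions with $a=a_j\to0$. By Lemma \ref{lm:sign} (a), $\delta_j>0$. The functions $H:=U/(2\xi)$ and $k:=N/(2\xi)$ satisfy
\[
 \dot H=(\tfrac12-Q)H-k-\frac H\xi,\qquad\dot Q=g(Q)-H+\frac{a-nQ}{2\xi},\qquad2\xi\dot k=\tfrac{n-2}2H-(n+2)k .
\]
For $\xi\ge n+2\sqrt n$ we have $\dot H\le H$ and $|Q|\le\frac12$. Integrating the second equation over unit intervals, and using Lemma \ref{lm:front} on an initial interval, we see that $H_j$ is bounded on $[1,\infty)$ uniformly in $j$. By the third equation, so is $k_j$. Consequently, for any points $\xi_j\to\infty$, the shifts $(H_j,Q_j,k_j)(\xi_j+\cdot)$ have a subsequence converging locally uniformly to a bounded solution of \eqref{fast}.

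Fix $q\in(q_*,\frac12)$. Since $U_j$ cannot grow exponentially, Lemma \ref{lm:front} shows that $Q_j$ reaches $q$, at points tending to infinity. By ($\gamma$), there are $\xi_j\to\infty$ with $H_j(\xi_j)>h'$ along a subsequence. By ($\alpha$), $k_j\le F(q_*)+o(1)$ uniformly on $[\xi_j,\infty)$. In view of \eqref{hh}, there is $c>0$ such that, for large $j$,
\[
 2\xi\dot k_j\ge c\qquad\text{wherever }\xi\ge\xi_j\text{ and }H_j\ge h .
\]
As $k_j$ is bounded, there is a first $\xi_j''>\xi_j$ with $H_j(\xi_j'')=h$. Let $\xi_j'\in(\xi_j,\xi_j'')$ be the last point before it with $H_j(\xi_j')=h'$. Then $k_j(\xi_j')<k_j(\xi_j'')$.

On the other hand, $\dot H_j\le0$ at both points. So ($\beta$) gives $k_j(\xi_j')\to F(g^{-1}(h'))$ and $k_j(\xi_j'')\to F(g^{-1}(h))$. This is a contradiction, because $F\circ g^{-1}$ is strictly increasing on $[0,g(q_*)]$.

\emph{Step 3: Small $m>0$.} Choose $a_1$ so small that Step 2 applies, and that Lemma \ref{lm:front} applies with $m_0=1$ and some $\xi_0\ge n+2\sqrt n$. Suppose that along a sequence $m\to0$ there are candidates with $a=a_1$ and $N_1(\xi_1)=0$. By \eqref{endpoint}, $U(\xi_1)\to\infty$. Since $U\le1$ on $[0,\xi_0]$ and $\dot U_1\le U_1$ beyond $\xi_0$, we have $\xi_1\to\infty$, and the candidates are locally uniformly bounded. A subsequence converges to a persistent solution, contrary to Step 2.
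\end{proof}

\subsection{High dimensions}

For large $n$, the decisive part of the solution lies near $\xi=n$.

\begin{lemma}\label{lm:largen}
There is an absolute constant $\eps_0>0$ such that \eqref{H} holds whenever $\eps:=n^{-1/2}\max\{1,\beta,m\}\le\eps_0$.
\end{lemma}

\begin{proof}
Let $a:=\eps/\sqrt n$. Then $a$, $\beta a$ and $ma$ are at most $\eps^2$, so $a$ complies with \eqref{range} for small $\eps$. Suppose that, along a sequence of parameters with $\eps\to0$, there are candidates with this $a$ and $N_1(\xi_1)=0$.

By Lemma \ref{lm:sign}, $0<\delta<a$. At a first zero of $Q$ we have $U\ge a$. Hence Lemma \ref{lm:sign} (b) shows that $Q\ge0$ as long as $\rho>0$. By \eqref{rho}, in turn, $\rho>0$ as long as $\xi Q<1$.

\emph{Step 1: The range $\xi\le n-\sqrt n$.} Wherever $Q=4a/\sqrt n$, we have $2\xi\dot Q\le-3a+32\beta a^2<0$. Thus $Q<4a/\sqrt n$, and therefore $\rho>0$ and $Q\ge0$. As long as $U\le11e^3a$, we have $mU\le1$, and \eqref{rho} gives $2\xi\dot\rho\le2-\sqrt n\rho$. So $\rho<3/\sqrt n$ there.

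Suppose that $U$ reaches $11e^3a$ for the first time at $\xi'$. Then $\xi'>\sqrt n$, and $U\ge11a$ on $[\xi'-\sqrt n,\xi']$. On this interval $2\xi\dot Q\le-9a$, so $Q$ decreases by more than $4a/\sqrt n$, which is impossible. Hence $U<11e^3a$, and $\xi_1>n-\sqrt n$ by \eqref{endpoint}.

\emph{Step 2: The transition region.} Put
\[
 \zeta:=\frac{\xi-n}{\sqrt n},\qquad\lambda:=\frac\xi n,\qquad h:=\sqrt n\,U,\qquad r:=\sqrt n\,\rho,\qquad q:=nQ .
\]
With a prime denoting $\frac{\mathrm d}{\mathrm d\zeta}$,
\begin{equation}\label{scaled}
 \begin{aligned}
 h'&=(r-q/\sqrt n)\,h,\\
 2\lambda r'&=1+\tfrac m{\sqrt n}h+\zeta r-2\lambda r^2-\lambda(1-2\rho)q,\\
 2\lambda q'&=\zeta q+2\lambda\tfrac\beta{\sqrt n}q^2+\eps-h .
 \end{aligned}
\end{equation}
By \eqref{endpoint}, the endpoint $\xi_1$ is not reached as long as $\eps h<1$. At $\zeta=-1$, Step 1 gives $0<r\le3$ and $h,q=O(\eps)$. Along a subsequence, therefore, $h,q\to0$ locally uniformly on $[-1,\infty)$, and $r$ converges to a solution of $2r'=1+\zeta r-2r^2$ with $r(-1)\in[0,3]$.

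This solution equals $\frac\zeta2+\frac c{2\varphi}$, where $c=2r(-1)+1$, $2\varphi'=\zeta\varphi+c$ and $\varphi(-1)=1$. As $\varphi\ge e^{(\zeta^2-1)/4}$, it lies in $(5,6)$ at $\zeta=10$. For small $\eps$, moreover, $\rho>0$ and $q\ge0$ up to $\zeta=10$, because $\xi Q<1$ there.

\emph{Step 3: Growth.} Let $\zeta_2$ be the first $\zeta\ge10$ at which
\begin{equation}\label{basepoint}
 \max\{10q/\zeta^2,\ h/\zeta^3\}=1
\end{equation}
or $\zeta=\eps^{-1/4}$. By Step 2, $\zeta_2\to\infty$. On $[10,\zeta_2]$ we have $\eps h\le\eps^{1/4}$ and $\lambda\to1$. We claim that $\zeta/4<r<\zeta$ there, so that also $q\ge0$. Indeed, for small $\eps$, \eqref{scaled} gives
\[
 2\lambda r'\ge1+\zeta^2\big(\tfrac14-\tfrac\lambda8-\tfrac\lambda{10}\big)>\tfrac\lambda2\quad\text{if }r=\tfrac\zeta4,
 \qquad\quad2\lambda r'\le2-\zeta^2<0\quad\text{if }r=\zeta .
\]
It follows that $h'\ge2h$ and $(h+q)'\ge\frac13(\eps+h+q)$. Thus $\eps e^{(\zeta_2-10)/3}\le3\zeta_2^3$. For small $\eps$ this rules out $\zeta_2=\eps^{-1/4}$, so \eqref{basepoint} holds at $\zeta_2$.

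\emph{Step 4: A limit problem.} Write $\zeta=\zeta_2+\tau/\zeta_2$ and
\[
 \phi:=h/h(\zeta_2),\qquad\psi:=r\phi/\zeta_2,\qquad p:=q/\zeta_2^2,\qquad h_0:=h(\zeta_2)/\zeta_2^3 .
\]
Then \eqref{scaled} becomes
\begin{align*}
 \phi_\tau&=\psi-\tfrac{\zeta_2}{\sqrt n}p\phi,\\
 2\lambda\psi_\tau&=\tfrac\zeta{\zeta_2}\psi-\lambda p\phi+\zeta_2^{-2}\phi+\tfrac{m\zeta_2}{\sqrt n}h_0\phi^2,\\
 2\lambda p_\tau&=\tfrac\zeta{\zeta_2}p-h_0\phi+2\lambda\tfrac{\beta\zeta_2}{\sqrt n}p^2+\eps\zeta_2^{-3}.
\end{align*}
Since $\eps\zeta_2^3\to0$, a subsequence converges to the solution of
\[
 2\phi_{\tau\tau}=\phi_\tau-p\phi,\qquad2p_\tau=p-h_0\phi,
\]
with $\phi(0)=1$, $\phi_\tau(0)\in[\frac14,1]$ and $\max\{10p(0),h_0\}=1$. On compact subsets of its forward existence interval, $\eps h\to0$, so $\xi_1$ is not reached. Hence $\phi\ge0$, and $p\ge0$ by Lemma \ref{lm:sign} (c). In particular $p\le p(0)e^{\tau/2}$, and the limit solution is global.

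The function $e^{-\tau/2}\phi_\tau$ is nonincreasing, so $\phi\ge0$ forces $\phi_\tau\ge0$. Then $p\ge0$ forces $p\ge h_0\phi$. Thus $p$ is nondecreasing and $p(0)>0$. Moreover,
\[
 \phi_\tau(\tau)\ge\frac12\int_\tau^\infty e^{(\tau-\sigma)/2}(p\phi)(\sigma)\dd\sigma\ge p(\tau)\phi(\tau).
\]
The quotient $y:=\phi_\tau/\phi$ satisfies $2y_\tau\le y-2y^2$, so $y\le1$. We conclude that $h_0\phi\le p\le1$ and $\phi\ge e^{p(0)\tau}$. This requires $h_0=0$. But then $p=p(0)e^{\tau/2}$ is unbounded, a contradiction.
\end{proof}

\subsection{Existence of the profile}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By Lemma \ref{lm:smallmu} in case (i), and by Lemma \ref{lm:largen} with $K_2:=\max\{5,\eps_0^{-2}\}$ in case (ii), property \eqref{H} holds. Choose $a_2\in(0,a_1)$ so small that the last statement of Lemma \ref{lm:bounds} applies. Let
\[
 P:=\{(a,\delta):a_2\le a\le a_1,\ 0\le\delta\le a\}.
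\]

We claim that for each $L>0$ some point of $P$ yields a candidate of length $L$. By Lemmata \ref{lm:exit} and \ref{lm:sign}, the function $f_1:=Q(\xi_*)$ is continuous on $P$, positive for $\delta=0$ and negative for $\delta=a$. Suppose the claim is false. Then the zero set of $f_1$ is the union of two disjoint compact sets $Z_U$ and $Z_N$, on which $U_1(\xi_*)=0$ and $N_1(\xi_*)=0$, respectively. By the choice of $a_1$ and $a_2$, the compact sets
\[
 P_1:=Z_U\cup\{a=a_1\}\qquad\text{and}\qquad P_2:=Z_N\cup\{a=a_2\}
\]
are disjoint. The function $f_2:=\operatorname{dist}(\cdot,P_2)-\operatorname{dist}(\cdot,P_1)$ is positive on $P_1$ and negative on $P_2$. By the Poincar\'e--Miranda theorem, $f_1$ and $f_2$ have a common zero. This is impossible, since the zeros of $f_1$ lie in $P_1\cup P_2$.

Letting $L\to\infty$ along a subsequence, we obtain a global solution with $a\ge a_2$, $U_1\ge0$ and $N_1\ge0$, which satisfies \eqref{crude} and the bounds in Lemma \ref{lm:sign} (c). By Lemma \ref{lm:sign} (a), $\delta>0$. A zero of $U$ would be a minimum and hence also a zero of $N$, so $U>0$.

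It remains to improve \eqref{crude}. Let $C$ be the constant appearing there. For large $\xi$, \eqref{rho} gives $\dot\rho>0$ on the decreasing curve $\rho=2C/\sqrt\xi$. A solution above this curve would stay above it and satisfy $\dot U\ge CU/\sqrt\xi$, contrary to \eqref{crude}. Therefore $N\ge(\frac12-2C/\sqrt\xi)U$ for large $\xi$, and \eqref{ode} gives
\[
 2\xi\dot N\le(-2+C'/\sqrt\xi)N .
\]
Hence $N$ and $U$ are $O(1/\xi)$. Finally, if $\xi Q\ge4\sup U$ at some $\xi\ge2n$, then $\dot Q\ge Q/8$ from there on, which is impossible. Together with Lemma \ref{lm:sign} (c), this gives $Q=O(1/\xi)$.
\end{proof}

\section{Construction of a solution that blows up}\label{sec:blowup}

We assume $x_0=0$, work on the time interval $[-T,0)$ and again write $s=-t$. Let $\bar z:=(\bar u,\bar w)$ be given by \eqref{ansatz} and Theorem \ref{thm:profile}. Then
\begin{equation}\label{decay}
 \bar u+|\na\bar w|^2\le\frac C{s+|x|^2},\qquad\text{and}\qquad|\bar w|\le C|\log s|\quad\text{for }x\in\Om,\ s\le\tfrac12 .
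\end{equation}
For $z=(\phi,\psi)$ and $F=(f,g,h)$, we write $\cL z=F$ if
\[
 \phi_t-\Delta\phi=f+\na\cdot g,\qquad\psi_t-\Delta\psi-\phi=h
\]
hold in the sense of Duhamel's formula, either in $\R^n$ or with Neumann conditions in $\Om$. Let $\cB$ be the symmetric bilinear map with $\cB(z,z)=(-\mu\phi^2,\chi\phi\na\psi,-|\na\psi|^2)$. For $z=(u,w)$, system \eqref{sysw} then reads $\cL z=\cB(z,z)+(\kappa u,0,0)$.

For $\gamma\in(0,\frac12)$, continuous $\phi$, $\na\psi$ and continuous $F$, we put
\[
 \|z\|_X:=\sup\big(s^{1-\gamma}|\phi|+s^{\frac12-\gamma}|\na\psi|\big),\qquad
 \|F\|_Y:=\sup\big(s^{2-\gamma}|f|+s^{\frac32-\gamma}|g|+s^{1-\gamma}|h|\big).
\]
All constants below are independent of $T\le\frac12$. Clearly,
\begin{equation}\label{bilinear}
 \|\cB(z,z')\|_Y\le CT^\gamma\|z\|_X\|z'\|_X .
\end{equation}
By \eqref{semigroup}, the solution of $\cL z=F$ in $\Om$ with $z(\cdot,-T)=0$ satisfies
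\begin{equation}\label{free}
 \|z\|_X+T^{-\gamma}\sup|\psi|\le C\|F\|_Y .
\end{equation}
The linearization at $\bar z$ admits the same estimate, provided that we may choose the initial data.

\begin{lemma}\label{lm:linear}
There are $\gamma\in(0,\frac12)$, $R>0$ and $C>0$ with the following property. To every $F$ on $\R^n\times[-T,0)$ with $\|F\|_Y<\infty$ that vanishes for large $|x|$ one can assign, in a linear way, a solution of
\[
 \cL z-2\cB(\bar z,z)=F\qquad\text{in }\R^n\times[-T,0)
\]
that satisfies \eqref{free} and $z(\cdot,-T)\in C_c^\infty(B_{R\sqrt T})^2$.
\end{lemma}

\begin{proof}
By scaling we may take $T=1$. Let $E$ be the closure of $\{(\phi,\na\psi):\phi,\psi\in C_c^\infty(\R^n)\}$ in the supremum norm. The equation is a linear Volterra equation for $(\phi,\na\psi)$, and it is well posed in $E$ on compact subintervals of $[-1,0)$. For a solution, put
\[
 Z_j:=\big(4^{-j}\phi,\ 2^{-j}\na\psi\big)(2^{-j}\,\cdot\,,-4^{-j})\in E .
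\]
As $\bar u$ and $\na\bar w$ are self-similar,
\[
 Z_{j+1}=\cM Z_j+b_j,\qquad\|b_j\|\le C4^{-\gamma j}\|F\|_Y,
\]
where the bounded operator $\cM$ does not depend on $j$, and $b_j$ depends linearly on $F$.

Let $\cM_0$ be the corresponding operator for $\cL z=0$. Solutions of this equation keep $\phi$ and $\na\psi$ bounded on $[-1,0)$, so $\|\cM_0^j\|\le C2^{-j}$. The difference $\cM-\cM_0$ is the Duhamel integral of $2\cB(\bar z,z)$ over $[-1,-\frac14]$. By \eqref{decay}, the components of $\cB(\bar z,z)$ are bounded there by $C\|Z_0\|/(1+|x|)$. Hence $\cM-\cM_0$ maps the unit ball to a set of functions that are uniformly H\"older continuous and uniformly small at infinity. It is therefore compact.

It follows that the spectrum of $\cM$ outside the closed disc of radius $\frac12$ consists of isolated eigenvalues of finite multiplicity. Choose $\gamma\in(0,\frac12)$ so that no eigenvalue has modulus $4^{-\gamma}$. Let $\Pi$ be the Riesz projection for the spectrum outside this circle; it has finite rank. By density, there is a finite-dimensional space of pairs $(\phi,\na\psi)$ with $\phi,\psi\in C_c^\infty(B_R)$, for some $R$, which $\Pi$ maps bijectively onto its range. We choose $Z_0$ in this space such that
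\[
 \Pi Z_0=-\sum_{j\ge0}\big(\cM|_{\operatorname{ran}\Pi}\big)^{-j-1}\Pi b_j .
\]
Then
\[
 \Pi Z_i=-\sum_{j\ge i}\big(\cM|_{\operatorname{ran}\Pi}\big)^{i-j-1}\Pi b_j,\qquad
 (1-\Pi)Z_i=\cM^i(1-\Pi)Z_0+\sum_{j<i}\cM^{i-j-1}(1-\Pi)b_j .
\]
Summing geometric series gives $\|Z_i\|\le C4^{-\gamma i}\|F\|_Y$, and thus $\|z\|_X\le C\|F\|_Y$. Finally, $\psi_t-\Delta\psi=\phi-2\na\bar w\cdot\na\psi+h$ is bounded by $Cs^{\gamma-1}\|F\|_Y$. This is integrable in time and gives the bound on $\psi$.
\end{proof}

Cutting off the self-similar solution causes errors only away from the singularity, and these are small in $Y$.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Fix $r>0$ with $\overline{B_{2r}}\subset\Om$, and $\eta\in C_c^\infty(B_{2r};[0,1])$ with $\eta=1$ on $B_r$. Given $F\in Y$ on $\Ombar\times[-T,0)$, let $z_1$ solve $\cL z_1=F$ in $\Om$ with zero initial data. By \eqref{decay} and \eqref{free}, $\|\cB(\eta\bar z,z_1)\|_Y\le C\|F\|_Y$. Let $z_2$ be the solution of
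\[
 \cL z_2-2\cB(\bar z,z_2)=2\cB(\eta\bar z,z_1)
\]
provided by Lemma \ref{lm:linear}. Put $\tilde z:=z_1+\eta z_2$ and $z=(u,w):=\eta\bar z+\tilde z$. Then $\tilde z=(\tilde\phi,\tilde\psi)$ depends linearly on $F$ and satisfies \eqref{free}. Moreover,
\begin{equation}\label{residual}
 \cL z-\cB(z,z)-(\kappa u,0,0)=F+E_0+E_1F-\cB(\tilde z,\tilde z)-(\kappa u,0,0),
\end{equation}
where
\[
 E_0:=\cL(\eta\bar z)-\cB(\eta\bar z,\eta\bar z),\qquad E_1F:=\cL(\eta z_2)-2\cB(\eta\bar z,\tilde z).
\]
We represent these two expressions as triples by means of the equations for $\bar z$ and $z_2$ and the identities
\begin{align*}
 (\partial_t-\Delta)(\eta\phi)&=\eta(\partial_t-\Delta)\phi-2\na\cdot(\phi\na\eta)+\phi\Delta\eta,\\
 (\partial_t-\Delta)(\eta\psi)&=\eta(\partial_t-\Delta)\psi-2\na\eta\cdot\na\psi-\psi\Delta\eta,\\
 \eta\na\cdot g&=\na\cdot(\eta g)-\na\eta\cdot g .
\end{align*}
Both triples are supported in $r\le|x|\le2r$, where $\bar u$ and $\na\bar w$ are bounded and $|\bar w|\le C|\log s|$. Hence $|E_0|\le C|\log s|^2$. The first two components of $E_1F$ are bounded by $C|\log s|s^{\gamma-1}\|F\|_Y$, and the third by $C|\log s|s^{\gamma-1/2}\|F\|_Y$. Therefore
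\[
 \|E_0\|_Y\le CT^{1/4},\qquad\|E_1F\|_Y\le CT^{1/4}\|F\|_Y .
\]
In addition, $\|(\kappa\eta\bar u,0,0)\|_Y\le CT^{1-\gamma}$ and $\|(\kappa\tilde\phi,0,0)\|_Y\le CT\|F\|_Y$. Together with \eqref{bilinear}, this shows that for small $T$ the map
\[
 F\mapsto-E_0-E_1F+\cB(\tilde z,\tilde z)+(\kappa u,0,0)
\]
is a contraction of the closed unit ball of $Y$. By \eqref{residual}, its fixed point yields a mild solution $(u,w)$ of \eqref{sysw} in $\Om\times[-T,0)$ with
\begin{equation}\label{close}
 |u-\eta\bar u|\le Cs^{\gamma-1},\qquad|w-\eta\bar w|\le C .
\end{equation}

The initial data $u_0:=u(\cdot,-T)$ and $v_0:=e^{-w(\cdot,-T)}$ are smooth, and they are constant near $\partial\Om$. Outside $B_{R\sqrt T}$ we have $u_0=\eta\bar u(\cdot,-T)\ge0$. Inside this ball, $u_0\ge c/T-CT^{\gamma-1}$ with some $c>0$, because $U$ is positive. So \eqref{init} holds for small $T$.

The classical solution from Lemma \ref{lm:local}, started at time $-T$, satisfies the same Duhamel formulae. By \eqref{semigroup} and Gronwall's inequality, it coincides with $(u,e^{-w})$ as long as both exist. Since $u$ is bounded on compact subintervals of $[-T,0)$, the classical solution exists up to $t=0$. As $(1-\eta)\bar u$ is bounded, \eqref{close} and a shift of time by $T$ give the assertions, with $\mathcal U(y):=\beta U(y^2/2)$ and $\alpha:=\beta a$.
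\end{proof}

\end{document}
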